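\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Hilb}{\mathrm{Hilb}}
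\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Solomon--Terao algebras and controllable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em Solomon--Terao algebra} of a hyperplane arrangement is a quotient of a polynomial ring defined by logarithmic derivations. For ideal subarrangements of Weyl arrangements, which are free, it is the cohomology ring of a Hessenberg variety. We prove that the Solomon--Terao algebra of {\em every} graphic arrangement, free or not, is both the Chow ring and the pure cohomology ring of a smooth affine variety. This variety parametrizes controllable linear systems whose sparsity pattern is the given graph. For all southwest arrangements, and for an infinite family of nonfree arrangements, we construct a smooth affine variety whose entire cohomology ring is the Solomon--Terao algebra. This answers a question of Angarone, Commins, Karn, Murai, and Rhoades, and gives a geometric meaning to the colon ideals which govern the superspace coinvariant ring.
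\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Fix a positive integer $n$, and write $[n] := \{1,\dots,n\}$ and $S := \QQ[x_1,\dots,x_n]$. Let $\AAA$ be an arrangement of rational linear hyperplanes. Its {\em derivation module} $\Der(\AAA)$ consists of the polynomial vector fields $\sum_k f_k \partial_k$ tangent to every hyperplane of $\AAA$, and $\AAA$ is {\em free} if $\Der(\AAA)$ is a free $S$-module. Given a homogeneous $S$-module map $\ccc : \Der(S) \to S$, the {\em Solomon--Terao algebra} is
\begin{equation}
\ST(\AAA,\ccc) := S/\ccc(\Der(\AAA)).
\end{equation}
These rings were introduced by Abe, Maeno, Murai, and Numata \cite{AMMN}; we use the formulation of \cite{ACKMR}. The two maps which have appeared in applications are
\begin{equation}
\aaa : \partial_k \mapsto x_k \quad \text{and} \quad \ii : \partial_k \mapsto 1.
\end{equation}

For the braid arrangement, $\ST(\AAA,\aaa)$ is the coinvariant ring $S/(S^{\symm_n}_+)$, which Borel \cite{Borel} identified with the cohomology of the flag variety. More generally, if $\AAA$ comes from an order ideal of positive roots, then $\ST(\AAA,\aaa)$ is the cohomology of a regular nilpotent Hessenberg variety. This is a theorem of Abe, Horiguchi, Masuda, Murai, and Sato \cite{AHMMS}, which builds on the type A presentation in \cite{AHHM}.

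The map $\ii$ arises in the study of the {\em superspace coinvariant ring} $SR$, the quotient of the ring of polynomial differential forms on $n$-space by its $\symm_n$-invariants of positive degree. Rhoades and Wilson \cite{RW} reduced the construction of a basis of $SR$ to the same problem for the rings
\begin{equation}
\label{eq:colon}
S/((S^{\symm_n}_+) : f_J), \quad \text{where} \quad f_J := \prod_{j \in J} x_j \prod_{l > j} (x_j - x_l) \quad \text{and} \quad J \subseteq [n].
\end{equation}
Angarone, Commins, Karn, Murai, and Rhoades \cite{ACKMR} recognized these as algebras $\ST(\AAA_J,\ii)$ and found monomial bases for them by means of a class of free arrangements which they called {\em southwest}. These bases were used in the proof of the Fields Conjectures \cite{MRW}.

It is asked in \cite[Question 8.2]{ACKMR} whether $\ST(\AAA,\ii)$ has a cohomological interpretation when $\AAA$ is southwest or $\AAA = \AAA_J$. The same paper asks for calculations and applications in the nonfree case. Earlier, the problem of finding a topological meaning for Solomon--Terao algebras was placed first among the open problems of \cite[Sec.~5]{AMMN}. There are two difficulties. Even for free arrangements, the obvious candidate can have the right Betti numbers and the wrong ring structure; this happens for Schubert varieties and their inversion arrangements \cite[Sec.~4]{AMMN}. For nonfree arrangements, Poincar\'e duality can fail. For instance, if $\AAA$ is the graphic arrangement of a 4-cycle, then $\ST(\AAA,\aaa)$ has Hilbert series
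\begin{equation*}
1 + 3q + 5q^2 + 4q^3 + q^4
\end{equation*}
by \cite[Sec.~3]{AMMN}. The recent work on the nonfree case known to us \cite{Abe, CCZZ} is algebraic.

We give one construction which applies to every subarrangement of the {\em augmented braid arrangement}
\begin{equation}
\{ x_k = x_l \,:\, 0 \leq k < l \leq n \}, \quad \text{where } x_0 := 0.
\end{equation}
Such a subarrangement $\AAA$ is the same thing as a graph $\Gamma(\AAA)$ on $\{0,1,\dots,n\}$. Let $X$ be a complex $n \times n$ matrix and let $v \in \CC^n$. The pair $(X,v)$ is {\em controllable} if $v, Xv, \dots, X^{n-1}v$ is a basis of $\CC^n$. It is {\em supported on $\AAA$} if
\begin{itemize}
\item $X_{kl} = 0$ whenever $k \neq l$ and $\{k,l\}$ is not an edge of $\Gamma(\AAA)$, and
\item $v_k = 0$ whenever $\{0,k\}$ is not an edge of $\Gamma(\AAA)$.
\end{itemize}
The diagonal torus $T = (\CC^*)^n$ acts freely on controllable pairs by $t \cdot (X,v) = (tXt^{-1}, tv)$, and we put
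\begin{equation}
Y_\AAA := \{ \text{controllable pairs supported on } \AAA \}/T.
\end{equation}
This is a smooth affine variety, possibly empty. The $n$ coordinate characters of $T$ give line bundles on $Y_\AAA$, whose first Chern classes we denote by $x_1, \dots, x_n$.

All Chow groups and cohomology groups have rational coefficients. The {\em pure cohomology} of a smooth variety $Y$ is the subring $\PH^*(Y) := \bigoplus_k W_k H^k(Y)$, where $W$ is the weight filtration. Equivalently, it is the image of the cohomology of any smooth compactification of $Y$.

\begin{theorem}
\label{thm:chow}
For every subarrangement $\AAA$ of the augmented braid arrangement, the classes $x_1,\dots,x_n$ induce ring isomorphisms
\begin{equation*}
\ST(\AAA,\ii) \cong \CH^*(Y_\AAA) \cong \PH^*(Y_\AAA).
\end{equation*}
\end{theorem}

Joining the vertex $0$ to every vertex of a graph $G$ on $[n]$ gives the same statement for $\ST(\AAA_G,\aaa)$, where $\AAA_G$ is the graphic arrangement of $G$. In Theorem~\ref{thm:general} we also treat all maps $\partial_k \mapsto m_k x_k^d$, where $d \geq 0$ and the $m_k$ are positive integers.

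The variety $Y_\AAA$ can have cohomology which is not pure. For a class of arrangements containing all those in \cite[Question 8.2]{ACKMR}, this can be removed by imposing only half of the zeros on $X$. A {\em height function} is a map $h : [n] \to [n]$ with $h(j) \geq j$ for all $j$. Unlike a Hessenberg function, it need not be increasing. For $E \subseteq [n]$, define
\begin{align}
\AAA(h,E) &:= \{ x_i = x_j \,:\, 1 \leq i < j \leq h(i) \} \cup \{ x_k = 0 \,:\, k \in E \}, \\
Y(h,E) &:= \{ (X,v) \text{ controllable} \,:\, X_{kl} = 0 \text{ for } k > h(l), \ v_k = 0 \text{ for } k \notin E \}/T.
\end{align}
We call $(h,E)$ {\em admissible} if $k \in [n] - E$ and $j > h(k)$ imply $j \notin E$. The southwest arrangements are exactly the $\AAA(h,[p])$ for $0 \leq p \leq n$, and the pairs $(h,[p])$ are admissible.

\begin{theorem}
\label{thm:cohomology}
If $(h,E)$ is admissible, the smooth affine variety $Y(h,E)$ has no odd cohomology and
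\begin{equation*}
H^*(Y(h,E)) \cong \ST(\AAA(h,E),\ii)
\end{equation*}
as rings. In particular, this holds for every southwest arrangement.
\end{theorem}

Theorem~\ref{thm:cohomology} covers infinitely many nonfree arrangements, and we obtain monomial bases for all of their Solomon--Terao algebras (Corollary~\ref{cor:basis}). It also covers the rings \eqref{eq:colon}. Each $f_J$ is the fundamental class of a smooth subvariety $Y_J$ of a variety homotopy equivalent to the flag variety, and the ring \eqref{eq:colon} is $H^*(Y_J)$ (Corollary~\ref{cor:superspace}).

Our results are confined to type A and to rational coefficients. For a general graph we identify only the pure part of the cohomology. We do not realize the ring $SR$ itself as a cohomology ring.

The proof of Theorem~\ref{thm:chow} rests on a coincidence. A pair fails to be controllable exactly when some left eigenvector of $X$ annihilates $v$. Sorting eigenvectors by their support $C \subseteq [n]$ gives one relation in the Chow ring for each $C$. These relations turn out to be the images under $\ii$ of derivations which generate $\Der(\AAA)$.

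Several ingredients come from earlier work. Generators of $\Der(\AAA)$ attached to vertex separators are due to M\"uhlherr \cite{Muhlherr}, and Abe and Murai \cite{AM} relate these modules to face rings; we include a short multigraded proof of what we need. Computing Chow rings of moduli spaces by excision and pushforward is a standard method, used for instance by Franzen \cite{Franzen}. Controllability with prescribed zeros goes back to Lin \cite{Lin}, and the topology of the moduli space without prescribed zeros was studied by Helmke \cite{Helmke}. Smooth noncompact varieties were used to realize generalized coinvariant rings by Pawlowski and Rhoades \cite{PR}.

Here is a plan of the paper. {\bf Section~\ref{Background}} collects the results we quote. {\bf Section~\ref{Derivations}} describes generators of derivation modules, and {\bf Section~\ref{Chow}} matches them with relations in Chow rings. {\bf Section~\ref{Odd}} proves Theorem~\ref{thm:cohomology}. {\bf Section~\ref{Bases}} contains the applications to monomial bases and to superspace. {\bf Section~\ref{Conclusion}} lists some questions.

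\section{Background}
\label{Background}

\subsection{Southwest arrangements}
For a height function $h$ and $j \in [n]$, put
\begin{equation}
g_j := \# \{ i \in [j-1] \,:\, h(i) \geq j \}.
\end{equation}
The exponents of the southwest arrangement $\AAA(h,[p])$ are
\begin{equation}
\label{eq:exponents}
g_1 + 1, \ \dots, \ g_p + 1, \ g_{p+1}, \ \dots, \ g_n.
\end{equation}
We write $\delta(h,p)$ for their product. The arrangement is essential exactly when $\delta(h,p) \neq 0$.

\begin{theorem}
\label{thm:ackmr}
{\em (Angarone--Commins--Karn--Murai--Rhoades \cite[Prop.~5.2, Thm.~6.2]{ACKMR})}
The monomials $x_1^{a_1} \cdots x_n^{a_n}$ in which each $a_j$ is less than the $j^{th}$ entry of \eqref{eq:exponents} descend to a basis of $\ST(\AAA(h,[p]),\ii)$. In particular, this algebra has dimension $\delta(h,p)$.
\end{theorem}

For $J \subseteq [n]$, the arrangement $\AAA_J$ consists of the hyperplanes $x_j = 0$ and $x_j = x_l$ with $j \notin J$ and $l > j$. By \cite[Thm.~5.4]{ACKMR} we have
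\begin{equation}
\label{eq:AJ}
\ST(\AAA_J,\ii) = S/((S^{\symm_n}_+) : f_J).
\end{equation}

\subsection{Chow groups and pure homology}
\label{sec:homology}
Varieties are complex and may be reducible. The Borel--Moore group $H_k^{BM}(Z)$ carries a mixed Hodge structure with weights $\geq -k$; see \cite{Deligne, Jannsen}. Let $A_*$ denote either of the two theories
\begin{equation*}
\CH_*(Z) \quad \text{and} \quad \bigoplus_k W_{-k} H_k^{BM}(Z).
\end{equation*}
The cycle map sends the first theory to the second, compatibly with proper pushforward and restriction to open subsets. For smooth $Z$, Poincar\'e duality identifies the second theory with $\PH^*(Z)$. Both theories are invariant under pullback to vector bundles, and both have the following standard properties.
\begin{enumerate}
\item[(A1)] If $Z' \subseteq Z$ is closed, then $A_*(Z') \to A_*(Z) \to A_*(Z - Z') \to 0$ is exact.
\item[(A2)] If $f : Z' \to Z$ is proper and surjective, then $f_*$ is surjective.
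\end{enumerate}
For Chow groups (A1) is \cite[Prop.~1.8]{Fulton}. For the second theory it follows by applying the exact functor $W_{-k}$ to the long exact sequence, since $W_{-k}H^{BM}_{k-1}(Z') = 0$. To see (A2), replace $Z'$ by a closed subvariety which is finite \'etale and surjective over a smooth dense open subset of $Z$. Pushforward is surjective over that subset by transfer, and (A1) and Noetherian induction finish the argument.

The equivariant theories $A_*^T$ are defined by finite-dimensional approximations of the Borel construction \cite{EG}, and they inherit these properties. They are modules over $A^T_*(\mathrm{pt}) = S$, where $x_k$ is the first Chern class of the character $t_k$. If $T' \subseteq T$ is a subtorus, then $A^T_*(T/T')$ is generated over $S$ by the fundamental class. If $\UU \to Y$ is a principal $T$-bundle, then $A^T_*(\UU) = A_*(Y)$.

\subsection{Controllability}
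The smallest $X$-stable subspace containing $v$ is proper if and only if its annihilator contains a left eigenvector of $X$. This gives the {\em Hautus test} \cite{Hautus}: the pair $(X,v)$ is controllable if and only if
\begin{equation}
\label{eq:hautus}
\mathrm{rank} \, [\, v \mid X - \lambda \,] = n \quad \text{for all } \lambda \in \CC.
\end{equation}

In any $T$-stable linear space of pairs, the controllable pairs form the affine open set where $\det(v, Xv, \dots, X^{n-1}v) \neq 0$. An element of $T$ which fixes a controllable pair fixes each $X^i v$, so it is the identity. The quotient is therefore a smooth affine variety, and the quotient map is a principal $T$-bundle.

\section{Derivations of graphic arrangements}
\label{Derivations}

\begin{defn}
A {\em pattern} is a directed graph $D$ without loops on a vertex set $I \sqcup [n]$, in which no arc ends in $I$. The elements of $I$ are called {\em inputs}, and we set $x_l := 0$ for $l \in I$. For $C \subseteq [n]$, let $N_D(C)$ be the set of vertices $l \notin C$ which have an arc $l \to k$ for some $k \in C$.
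\end{defn}

In this section $I = \{0\}$. For a nonempty subset $C \subseteq [n]$, define
\begin{equation}
\rho^D_C := \sum_{k \in C} \Big( \prod_{l \in N_D(C)} (x_k - x_l) \Big) \partial_k,
\end{equation}
and let $M_D \subseteq \Der(S)$ be the $S$-submodule generated by these derivations.

Make $\Der(S)$ into a module over $P := S[z]$ by the rule $z \cdot \partial_k = x_k \partial_k$. The elements $y_l := z - x_l$ for $0 \leq l \leq n$ are algebraically independent generators of $P$, and
\begin{equation}
\Der(S) = \bigoplus_{k=1}^n \big( P/(y_k) \big) \, \partial_k.
\end{equation}
Writing $y_N := \prod_{l \in N} y_l$ and $\one_C := \sum_{k \in C} \partial_k$, we have $\rho^D_C = y_{N_D(C)} \one_C$.

\begin{lemma}
\label{lem:P-module}
The module $M_D$ is a $P$-submodule of $\Der(S)$. In particular, $y_N \one_C \in M_D$ whenever $N_D(C) \subseteq N$.
\end{lemma}

\begin{proof}
We show by induction on $|C|$ that $P \rho^D_C$ lies in the $S$-span of the $\rho^D_{C'}$ with $C' \subseteq C$. Pick $l \in C$. Since $y_l \partial_l = 0$, we have
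\begin{equation*}
z \rho^D_C = x_l \rho^D_C + y_{N_D(C) \cup \{l\}} \one_{C - \{l\}}.
\end{equation*}
The last term is zero if $C = \{l\}$. Otherwise it is a $P$-multiple of $\rho^D_{C - \{l\}}$, because $N_D(C - \{l\}) \subseteq N_D(C) \cup \{l\}$. Thus $z$ acts on $\rho_C^D$ as $x_l$ modulo $P\rho^D_{C - \{l\}}$, and the claim follows.
\end{proof}

Let $\AAA$ be a subarrangement of the augmented braid arrangement, with graph $\Gamma = \Gamma(\AAA)$. The {\em symmetric pattern} $D(\AAA)$ has an arc $l \to k$ whenever $\{k,l\}$ is an edge of $\Gamma$ and $k \neq 0$. The set $N_{D(\AAA)}(C)$ is the set $N_\Gamma(C)$ of neighbors of $C$ which lie outside $C$.

\begin{proposition}
\label{prop:generators}
We have $\Der(\AAA) = M_{D(\AAA)}$. Moreover, this $P$-module is generated by the elements $y_{N_\Gamma(C)} \one_C$ for which $C \subseteq [n]$ is connected in $\Gamma$.
\end{proposition}

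\begin{proof}
A derivation $\sum_k f_k \partial_k$ lies in $\Der(\AAA)$ if and only if $x_k - x_l$ divides $f_k - f_l$ for each edge $\{k,l\}$, where $f_0 := 0$. Since $P/(y_k,y_l) = S/(x_k - x_l)$, this says that $\Der(\AAA)$ is the kernel of the map
\begin{equation*}
\bigoplus_{k=1}^n P/(y_k) \longrightarrow \bigoplus_{\substack{\{k,l\} \in \Gamma \\ k < l}} P/(y_k,y_l), \quad \quad (f_k) \longmapsto (f_k - f_l).
\end{equation*}
This is a map of $P$-modules, and it is homogeneous for the $\ZZ^{n+1}$-grading by monomials in $y_0, \dots, y_n$.

Fix a monomial $y^a$, and let $N$ be the set of indices of the variables which divide it. In degree $a$ the source has basis $\{ y^a \partial_k : k \in [n] - N \}$, and the target has one basis element for each edge of $\Gamma - N$. So the kernel in degree $a$ has basis $\{ y^a \one_C \}$, where $C$ runs over the connected components of $\Gamma - N$ which do not contain $0$. Each such $C$ satisfies $N_\Gamma(C) \subseteq N$. This proves the second assertion, and Lemma~\ref{lem:P-module} gives $\Der(\AAA) \subseteq M_{D(\AAA)}$.

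Conversely, an arbitrary subset $C \subseteq [n]$ is a union of components of $\Gamma - N_\Gamma(C)$. Hence $y_{N_\Gamma(C)} \one_C$ lies in the kernel.
\end{proof}

When the non-edges of $\Gamma$ can be oriented transitively, a larger pattern gives the same module.

\begin{proposition}
\label{prop:poset}
Suppose $\succ$ is a strict partial order on $\{0,1,\dots,n\}$ in which $0$ is a maximal element, and suppose the edges of $\Gamma(\AAA)$ are the incomparable pairs. Let $D$ be the pattern which, for distinct vertices $l$ and $k \neq 0$, has an arc $l \to k$ unless $l \succ k$. Then $M_D = \Der(\AAA)$.
\end{proposition}

\begin{proof}
Since $N_\Gamma(C) \subseteq N_D(C)$, each $\rho^D_C$ is a $P$-multiple of an element of $\Der(\AAA)$. Thus $M_D \subseteq \Der(\AAA)$.

For the other inclusion, let $C \subseteq [n]$ be connected in $\Gamma$ and put $N = N_\Gamma(C)$. A vertex outside $C \cup N$ is comparable to every element of $C$. By transitivity it cannot lie above one end of an edge of $\Gamma$ and below the other. As $C$ is connected, the vertex lies above all of $C$ or below all of $C$.

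Let $C^+$ and $C^-$ be the two resulting sets of vertices, and note that $0 \notin C^-$. There is no arc from $C^+$ to $C \cup C^-$, and none from $C$ to $C^-$. Therefore $N_D(C \cup C^-) \subseteq N$ and $N_D(C^-) \subseteq N$. By Lemma~\ref{lem:P-module},
\begin{equation*}
y_N \one_C = y_N \one_{C \cup C^-} - y_N \one_{C^-} \in M_D.
\end{equation*}
Now apply Proposition~\ref{prop:generators}.
\end{proof}

Given a height function $h$ and $E \subseteq [n]$, let $D(h,E)$ be the pattern with arcs $l \to k$ for $l \neq k \leq h(l)$ and arcs $0 \to k$ for $k \in E$.

\begin{corollary}
\label{cor:admissible}
If $(h,E)$ is admissible, then $M_{D(h,E)} = \Der(\AAA(h,E))$.
\end{corollary}

\begin{proof}
For $l,k \in [n]$, declare $l \succ k$ if $k > h(l)$, and declare $0 \succ k$ if $k \notin E$. This relation is transitive on $[n]$ because $h(k) \geq k$. It is transitive on chains starting at $0$ by admissibility. Proposition~\ref{prop:poset} applies.
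\end{proof}

\section{Chow rings of spaces of controllable pairs}
\label{Chow}

Let $D$ be a pattern with any set $I$ of inputs. Let $R_D$ be the vector space of matrices $[\,B \mid X\,]$, with rows indexed by $[n]$ and columns indexed by $I \sqcup [n]$, whose $(k,l)$-entry vanishes unless $k = l$ or $l \to k$ is an arc. The torus acts by $[\,B \mid X\,] \mapsto [\,tB \mid tXt^{-1}\,]$, so the $(k,l)$-entry has weight $x_k - x_l$.

We allow two further pieces of data. The first is a list of positive integers $m_1, \dots, m_n$. The second, which is needed only in Section~\ref{Odd}, is a coordinate subspace $R'$ of the space of input matrices $B$ allowed by $D$. Put $R := R_D \times R'$. To a point $(B,X,B') \in R$ we attach the polynomial matrix
\begin{equation}
M(\lambda) := [\, B - \lambda B' \mid X - \mathrm{diag}(\lambda^{m_1}, \dots, \lambda^{m_n}) \,].
\end{equation}
Let $\UU \subseteq R$ be the set of points at which $M(\lambda)$ has rank $n$ for every $\lambda \in \CC$. When $|I| = 1$, $R' = 0$, and all $m_k = 1$, this is the set of controllable pairs by \eqref{eq:hautus}.

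\begin{proposition}
\label{prop:relations}
The set $\UU$ is open in $R$. For both theories $A_*$ of Section~\ref{sec:homology}, the map $S \to A^T_*(\UU)$ is surjective, and its kernel is generated by the polynomials
\begin{equation}
\label{eq:relations}
r_C := \sum_{k \in C} m_k \prod_{l \in N_D(C)} (x_k - x_l), \quad \quad \varnothing \neq C \subseteq [n].
\end{equation}
In particular, the kernel does not depend on $R'$, and the cycle map between the two theories is an isomorphism for $\UU$.
\end{proposition}

\begin{proof}
Put $d_l := m_l$ for $l \in [n]$ and $d_l := 1$ for $l \in I$. Homogenize column $l$ of $M(\lambda)$ to degree $d_l$, so that $\lambda$ may range over $\PP^1$. Let $\PP^{n-1}$ be the projective space of row vectors $\varphi$, on which $t \in T$ acts by $\varphi \mapsto \varphi t^{-1}$, and define
\begin{equation*}
\widetilde{Z} := \{ \varphi \, M(\lambda) = 0 \} \subseteq \PP^{n-1} \times \PP^1 \times R.
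\end{equation*}
At $\lambda = \infty$, the columns indexed by $[n]$ force $\varphi = 0$. So $\widetilde{Z}$ has no points with $\lambda = \infty$, and the proper map $\pi : \widetilde{Z} \to R$ has image $R - \UU$. In particular $\UU$ is open. By (A1) and (A2), the map $S = A^T_*(R) \to A^T_*(\UU)$ is surjective with kernel $\pi_* A^T_*(\widetilde{Z})$. We find generators of $A^T_*(\widetilde{Z})$ and then push them forward.

\medskip
{\bf Step 1:} {\em Stratification.}

For a nonempty subset $C \subseteq [n]$, let $O_C \subseteq \PP^{n-1}$ be the set of $\varphi$ with support exactly $C$. This is a $T$-orbit whose stabilizer is a subtorus, and its closure $\PP_C$ is a coordinate subspace. Let $\widetilde{Z}_C$ be the part of $\widetilde{Z}$ over $O_C$, and put $\overline{C} := C \cup N_D(C)$.

If $\varphi \in \PP_C$ and $l \notin \overline{C}$, then entry $l$ of $\varphi M(\lambda)$ vanishes identically on $R$. If $\varphi \in O_C$ and $l \in \overline{C}$, then column $l$ of $[\,B \mid X\,]$ has a free entry in some row of $C$. Different columns involve different coordinates on $R_D$. Thus, for fixed $\varphi \in O_C$ and $\lambda \in \CC$, the $|\overline{C}|$ remaining equations are independent affine-linear conditions on $R$. They have the $T$-fixed solution $B = B' = 0$, $X = \mathrm{diag}(\lambda^{m_k})$.

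It follows that $\widetilde{Z}_C$ is an equivariant vector bundle over $O_C \times \CC$. Hence $A^T_*(\widetilde{Z}_C)$ is generated over $S$ by the fundamental class.

\medskip
{\bf Step 2:} {\em Generators.}

On $\PP_C \times \PP^1 \times R$, the entries of $\varphi M(\lambda)$ indexed by $\overline{C}$ form an invariant section of the equivariant bundle
\begin{equation*}
\mathcal{V}_C := \bigoplus_{l \in \overline{C}} \big( \OO(1) \boxtimes \OO(d_l) \big) \otimes \CC_{-x_l}.
\end{equation*}
Here $\CC_{-x_l}$ is the one-dimensional representation of weight $-x_l$. The zero set of this section is the part of $\widetilde{Z}$ over $\PP_C$. Let $\gamma_C$ be the localized top Chern class of the section \cite[Sec.~14.1]{Fulton}. It is a Chow class on the zero set, and we use the same symbol for its cycle class.

By Step 1 the section is transverse to zero over $O_C$. So $\gamma_C$ restricts to the fundamental class of $\widetilde{Z}_C$. Filter $\widetilde{Z}$ by the closed subsets $\bigcup_{|C| \leq s} \widetilde{Z}_C$. Induction on $s$ and (A1) show that the classes $\gamma_C$ generate $A^T_*(\widetilde{Z})$ over $S$.

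\medskip
{\bf Step 3:} {\em Pushforward.}

Let $\xi$ and $\zeta$ be the equivariant hyperplane classes of $\PP_C$ and $\PP^1$. The image of $\gamma_C$ in $\PP_C \times \PP^1 \times R$ is the top Chern class
\begin{equation*}
c_{\mathrm{top}}(\mathcal{V}_C) = \prod_{l \in \overline{C}} (\xi - x_l + d_l \zeta).
\end{equation*}
Integration over $\PP^1$ extracts the coefficient of $\zeta$, which is
\begin{equation*}
F(\xi) := \sum_{l \in \overline{C}} d_l \prod_{l' \in \overline{C} - \{l\}} (\xi - x_{l'}).
\end{equation*}
At the $k^{th}$ fixed point of $\PP_C$, the class $\xi$ restricts to $x_k$ and the tangent weights are $x_k - x_l$ for $l \in C - \{k\}$. Only the summand $l = k$ survives in $F(x_k)$. The localization formula gives
\begin{equation*}
\pi_* \gamma_C = \sum_{k \in C} \frac{F(x_k)}{\prod_{l \in C - \{k\}} (x_k - x_l)} = \sum_{k \in C} m_k \prod_{l \in N_D(C)} (x_k - x_l) = r_C. \qedhere
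\end{equation*}
\end{proof}

If $I = \{0\}$ and all $m_k = 1$, then
\begin{equation}
\label{eq:match}
r_C = \ii(\rho^D_C).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Take $D = D(\AAA)$, $R' = 0$, and all $m_k = 1$, so that $\UU/T = Y_\AAA$. By Proposition~\ref{prop:generators} and \eqref{eq:match}, the polynomials $r_C$ generate $\ii(\Der(\AAA))$. Proposition~\ref{prop:relations} gives both isomorphisms.
\end{proof}

We next allow several inputs and arbitrary $m_k$, still with $R' = 0$. Consider a point of $R_D$, and let $C$ be the set of vertices which cannot be reached from $I$ along arcs with nonzero entries. The rows of $M(\lambda)$ indexed by $C$ are supported in the columns indexed by $C$. If $C \neq \varnothing$, the corresponding minor has positive degree in $\lambda$ and so has a root. Hence $C = \varnothing$ at every point of $\UU$.

The locus $C = \varnothing$ is the stable locus of $R_D$ for the character $t_1 \cdots t_n$, in the sense of King \cite{King}, and $T$ acts freely on it. So $\UU \to \UU/T$ is a principal bundle over a smooth quasi-projective variety.

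\begin{theorem}
\label{thm:general}
Let $m_1, \dots, m_n$ be positive integers. In each of the following cases,
\begin{equation*}
\ST(\AAA,\ccc) \cong \CH^*(\UU/T) \cong \PH^*(\UU/T).
\end{equation*}
\begin{enumerate}
\item $\AAA$ is a subarrangement of the augmented braid arrangement, $\ccc(\partial_k) = m_k$, and $D = D(\AAA)$.
\item $\AAA = \AAA_G$ for a graph $G$ on $[n]$, and $\ccc(\partial_k) = m_k x_k^d$ with $d \geq 1$. The pattern $D$ has arcs in both directions along the edges of $G$, and it has $d$ inputs, each with an arc to every vertex of $[n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (2), regard $G$ as a graph on $\{0,1,\dots,n\}$ in which $0$ is isolated. We have $N_D(C) = I \sqcup N_G(C)$, and the inputs contribute the factor $x_k^d$ to the $k^{th}$ summand of \eqref{eq:relations}. So in both cases $r_C = \ccc(\rho^{D(\AAA)}_C)$. Apply Propositions~\ref{prop:generators} and \ref{prop:relations}.
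\end{proof}

\section{Vanishing of odd cohomology}
\label{Odd}

Let $e_1, \dots, e_n$ be the standard basis of $\CC^n$. For $L \subseteq [n]$ write $\CC^L$ for the span of $\{e_k : k \in L\}$, and put $V_a := \CC^{[a]}$. The condition imposed on $X$ by a height function $h$ is that $Xe_j \in V_{h(j)}$ for all $j$.

We would like to study $Y(h,E)$ by asking whether the last allowed coordinate of $v$ vanishes. When $h$ is not increasing, the locus where it does not vanish leads to a larger family of varieties.

\begin{defn}
Let $h$ be a height function, let $0 \leq p \leq n$, and let $L \subseteq [p]$. Define $W(h,p,L)$ to be the quotient by $T$ of the set of triples $(X,w,u)$ with
\begin{equation*}
Xe_j \in V_{h(j)} \text{ for all $j$}, \quad \quad w \in V_p, \quad \quad u \in \CC^L,
\end{equation*}
such that $[\, w - \lambda u \mid X - \lambda \,]$ has rank $n$ for all $\lambda \in \CC$. The action is $t \cdot (X,w,u) = (tXt^{-1}, tw, tu)$. For $n = 0$ this variety is a point.
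\end{defn}

A column operation shows that the rank condition holds if and only if $(X, w - Xu)$ is controllable. So $W(h,p,L)$ is smooth and affine, and $W(h,p,\varnothing) = Y(h,[p])$. Proposition~\ref{prop:relations}, applied with $D = D(h,[p])$ and $R' = \CC^L$, combines with Corollary~\ref{cor:admissible} and Theorem~\ref{thm:ackmr} to give
\begin{equation}
\label{eq:chow-W}
\CH^*(W(h,p,L)) = \ST(\AAA(h,[p]),\ii), \quad \quad \dim \CH^*(W(h,p,L)) = \delta(h,p).
\end{equation}

\subsection{Two reductions}
Given $p \in [n]$, identify $[n] - \{p\}$ with $[n-1]$ in the order-preserving way. Define a height function $h^{(p)}$ on this set by sending $j$ to the largest element of $[h(j)] - \{p\}$.

\begin{lemma}
\label{lem:restriction}
Let $E \neq \varnothing$ and $p = \max E$. The open subset $\{v_p \neq 0\}$ of $Y(h,E)$ is a vector bundle over
\begin{equation*}
W(h^{(p)}, \, h(p) - 1, \, E - \{p\}),
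\end{equation*}
and the classes $x_j$ with $j \neq p$ are pulled back from the corresponding classes on the base. The list \eqref{eq:exponents} for the pair $(h^{(p)}, h(p)-1)$ is
\begin{equation}
\label{eq:restricted-exponents}
g_1 + 1, \ \dots, \ g_{p-1} + 1, \ g_{p+1}, \ \dots, \ g_n.
\end{equation}
\end{lemma}

\begin{proof}
Use the $p^{th}$ factor of $T$ to normalize $v_p = 1$. The subtorus $\{t_p = 1\}$ still acts, and $v = e_p - u$ with $u \in \CC^{E - \{p\}}$. Let $\kappa : \CC^n \to \CC^{[n] - \{p\}}$ be the projection with kernel $\CC v$, so that $\kappa(e_p) = u$. Define
\begin{equation*}
X' e_j := \kappa(Xe_j) \text{ for } j \neq p, \quad \quad w := \kappa(Xe_p).
\end{equation*}
Since $v \in V_p$, the map $\kappa$ sends $V_a$ onto $\CC^{[a] - \{p\}}$. Its kernel on $V_a$ is $\CC v$ if $a \geq p$ and zero if $a < p$. Consequently $(X',w,u)$, together with the entries $X_{pj}$ for which $h(j) \geq p$, is an equivariant coordinate system on the space of normalized pairs. In these coordinates $X'$ is an arbitrary matrix allowed by $h^{(p)}$, and $w$ is an arbitrary vector in the span of the first $h(p) - 1$ basis vectors of $\CC^{[n] - \{p\}}$.

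The row vectors annihilating $v$ are those of the form $\varphi' \kappa$. Evaluating on the basis vectors $e_j$ shows that $\varphi' \kappa X = \lambda \varphi' \kappa$ if and only if
\begin{equation*}
\varphi' X' = \lambda \varphi' \quad \text{and} \quad \varphi'(w - \lambda u) = 0.
\end{equation*}
So $(X,v)$ is controllable exactly when $(X',w,u)$ satisfies the rank condition, and the entries $X_{pj}$ are unconstrained. This gives the vector bundle and the statement about Chern classes.

For $j < p$, the number $g_j$ is unchanged on passing to $h^{(p)}$, and $j \leq h(p) - 1$. The corresponding exponent is $g_j + 1$. For $j > p$, the number $g_j$ drops by one exactly when $j \leq h(p)$. This is also exactly when the new position $j - 1$ is at most $h(p) - 1$. The corresponding exponent is therefore $g_j$.
\end{proof}

The second reduction exchanges the input column with a column of $X$.

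\begin{lemma}
\label{lem:exchange}
Let $L \neq \varnothing$, and put $k = \max L$ and $L' = L - \{k\}$.
\begin{enumerate}
\item If $h(k) \leq p$, then $W(h,p,L)$ is a line bundle over $W(h,p,L')$.
\item If $h(k) > p$, let $\widetilde{h}$ be the height function with $\widetilde{h}(k) = p$ and $\widetilde{h}(j) = h(j)$ for $j \neq k$. Then the open subset $\{u_k \neq 0\}$ of $W(h,p,L)$ is the complement of the zero section in a line bundle over $W(\widetilde{h}, h(k), L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u = c \, e_k + u'$ with $u' \in \CC^{L'}$.

In case (1), the vector $w' := w - c \, Xe_k$ lies in $V_p$, and $w - Xu = w' - Xu'$. The equivariant change of coordinates $(X,w,u) \mapsto (X,w',u',c)$ proves the claim.

In case (2), assume $c \neq 0$. Let $b$ be the matrix with
\begin{equation*}
b \, e_k = e_k - u'/c, \quad \quad b \, e_j = e_j \text{ for } j \neq k.
\end{equation*}
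Then $b$ is upper unitriangular, so it preserves every $V_a$, and $bu = c \, e_k$. Multiply $[\, w - \lambda u \mid X - \lambda \,]$ on the left by $b$. For $j \neq k$, column $j$ becomes $bXe_j - \lambda e_j$. The input column and column $k$ become
\begin{equation*}
\alpha := bw - \lambda c \, e_k \quad \text{and} \quad \beta := bXe_k - \lambda (e_k - u'/c).
\end{equation*}
Now take $\alpha/c$ as the new column $k$, and take $c\beta - \alpha$ as the new input column. This is an invertible column operation. The result is $[\, \widetilde{w} - \lambda \widetilde{u} \mid \widetilde{X} - \lambda \,]$, where
\begin{equation*}
\widetilde{X}e_j = bXe_j \text{ for } j \neq k, \quad \quad \widetilde{X}e_k = bw/c, \quad \quad \widetilde{w} = b(c \, Xe_k - w), \quad \quad \widetilde{u} = -u'.
\end{equation*}
We have $\widetilde{X}e_k \in V_p$, and $\widetilde{w} \in V_{h(k)}$ because $p < h(k)$.

The map $(X,w,u) \mapsto (\widetilde{X}, \widetilde{w}, \widetilde{u}, c)$ is invertible. Indeed, $(\widetilde{u},c)$ determines $u$ and $b$, after which $w$ and the columns of $X$ are recovered from the displayed formulas. It is equivariant, since $t \in T$ sends $c$ to $t_k c$ and $b$ to $tbt^{-1}$. It preserves the rank condition by construction. Passing to quotients by $T$ proves (2).
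\end{proof}

\subsection{The induction}
Call a smooth variety $Y$ {\em even} if $H^{\mathrm{odd}}(Y) = 0$ and $H^{\mathrm{even}}(Y)$ is spanned by classes of algebraic cycles.

Let $Z \subseteq Y$ be a smooth closed divisor, possibly empty. We use the Gysin sequence
\begin{equation}
\label{eq:gysin}
\cdots \longrightarrow H^{i-2}(Z) \longrightarrow H^i(Y) \longrightarrow H^i(Y - Z) \longrightarrow H^{i-1}(Z) \longrightarrow \cdots.
\end{equation}
It gives $\chi(Y) = \chi(Z) + \chi(Y - Z)$. A cycle on $Y - Z$ extends to $Y$ by taking its closure. So if $H^{\mathrm{even}}(Z)$ and $H^{\mathrm{even}}(Y - Z)$ are spanned by algebraic classes, the same is true of $H^{\mathrm{even}}(Y)$. If $Z$ and $Y - Z$ are both even, then $Y$ is even and \eqref{eq:gysin} breaks into short exact sequences.

\begin{proposition}
\label{prop:even}
Every variety $W(h,p,L)$ is even, with Euler characteristic $\delta(h,p)$.
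\end{proposition}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $|L|$. The case $n = 0$ is trivial, so let $n \geq 1$.

\medskip
{\bf Case 1:} {\em $L = \varnothing$.}

We use a further induction on $p$. If $p = 0$, the variety is empty, and $\delta(h,0) = 0$ because $g_1 = 0$. If $p > 0$, the divisor $\{w_p = 0\}$ is $W(h,p-1,\varnothing)$. By Lemma~\ref{lem:restriction} and induction on $n$, its complement is even, with Euler characteristic equal to the product of the numbers \eqref{eq:restricted-exponents}. Therefore $W(h,p,\varnothing)$ is even, with Euler characteristic
\begin{equation*}
\delta(h,p-1) + \prod_{j < p} (g_j + 1) \prod_{j > p} g_j = \delta(h,p).
\end{equation*}

{\bf Case 2:} {\em $L \neq \varnothing$.}

Let $k$ and $L'$ be as in Lemma~\ref{lem:exchange}, and write $W = W(h,p,L)$. If $h(k) \leq p$, part (1) of that lemma and induction finish the proof. So assume $h(k) > p$.

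The divisor $Z = \{u_k = 0\}$ is $W(h,p,L')$, which is even with Euler characteristic $\delta(h,p)$. By Lemma~\ref{lem:exchange}(2) and induction, $W - Z$ is a $\CC^*$-bundle over an even variety. It follows that $\chi(W - Z) = 0$. It also follows, from the Gysin sequence of the bundle, that $H^{\mathrm{even}}(W - Z)$ is pulled back from the base.

Hence $\chi(W) = \delta(h,p)$, and $H^{\mathrm{even}}(W)$ is spanned by algebraic classes. Although $W - Z$ may have odd cohomology, the presentation \eqref{eq:chow-W} rules this out for $W$:
\begin{equation*}
\delta(h,p) + \dim H^{\mathrm{odd}}(W) = \dim H^{\mathrm{even}}(W) \leq \dim \CH^*(W) = \delta(h,p). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
We first show that $Y(h,E)$ is even for every $E$, admissible or not, by induction on $|E|$. If $E = \varnothing$, the variety is empty. Otherwise let $p = \max E$. The divisor $\{v_p = 0\}$ is $Y(h,E - \{p\})$, and its complement is even by Lemma~\ref{lem:restriction} and Proposition~\ref{prop:even}. So $Y(h,E)$ is even.

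The cycle map $\CH^*(Y(h,E)) \to H^*(Y(h,E))$ is therefore surjective. It is injective by Proposition~\ref{prop:relations}. By the same proposition and \eqref{eq:match}, its source is $S/\ii(M_{D(h,E)})$. When $(h,E)$ is admissible, this is $\ST(\AAA(h,E),\ii)$ by Corollary~\ref{cor:admissible}.
\end{proof}

\section{Monomial bases and superspace}
\label{Bases}

The Gysin sequences above extend Theorem~\ref{thm:ackmr} to arrangements which need not be free. Write $[a]_q := 1 + q + \cdots + q^{a-1}$, with $[0]_q = 0$.

\begin{corollary}
\label{cor:basis}
Let $(h,E)$ be admissible. The monomials
\begin{equation*}
\Big( \prod_{\substack{i \in E \\ i > p}} x_i \Big) \prod_{j \neq p} x_j^{a_j}, \quad \text{where } p \in E, \quad a_j \leq g_j \text{ for } j < p, \quad a_j < g_j \text{ for } j > p,
\end{equation*}
descend to a basis of $\ST(\AAA(h,E),\ii)$. Consequently
\begin{equation*}
\Hilb(\ST(\AAA(h,E),\ii);q) = \sum_{p \in E} q^{\#\{ i \in E \,:\, i > p \}} \prod_{j < p} [g_j + 1]_q \prod_{j > p} [g_j]_q.
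\end{equation*}
\end{corollary}

\begin{proof}
We show by induction on $|E|$ that these monomials form a basis of $H^*(Y(h,E))$ for arbitrary $E$. The case $E = \varnothing$ is trivial. For $p = \max E$, the sequence \eqref{eq:gysin} is short exact:
\begin{equation*}
0 \longrightarrow H^{*-2}(Y(h,E - \{p\})) \xrightarrow{\ \times x_p \ } H^*(Y(h,E)) \longrightarrow H^*(\{v_p \neq 0\}) \longrightarrow 0.
\end{equation*}
By Lemma~\ref{lem:restriction}, Proposition~\ref{prop:even}, and \eqref{eq:chow-W}, the last term is the Solomon--Terao algebra of a southwest arrangement in the variables $x_j$ with $j \neq p$. Its exponents are \eqref{eq:restricted-exponents}. Theorem~\ref{thm:ackmr} shows that the monomials indexed by $p$ form a basis of it. The other monomials are $x_p$ times the basis of the first term. Theorem~\ref{thm:cohomology} completes the proof.
\end{proof}

For example, take $n = 3$, $h = (2,3,3)$, and $E = \{1,3\}$. The graph of $\AAA(h,E)$ is a 4-cycle, and $Y(h,E)$ parametrizes controllable pairs of the shape
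\begin{equation*}
X = \begin{pmatrix} * & * & * \\ * & * & * \\ 0 & * & * \end{pmatrix}, \quad \quad v = \begin{pmatrix} * \\ 0 \\ * \end{pmatrix}.
\end{equation*}
Its cohomology has basis $\{1, x_2, x_3\}$ and Hilbert series $1 + 2q$.

More generally, for any $n \geq 3$ the pair $h = (n-1,n,\dots,n)$, $E = [n] - \{2\}$ is admissible. Its graph has an induced 4-cycle on $\{0,1,2,n\}$. A graphic arrangement is free if and only if its graph is chordal \cite[Thm.~3.3]{ER}, so none of these arrangements is free.

We turn to superspace. For $J \subseteq [n]$, define
\begin{equation}
Y_J := \{ (X,v) \text{ controllable} \,:\, v_j = 0 \text{ and } X_{jl} = 0 \text{ for all } j \in J \text{ and } l > j \}/T.
\end{equation}
A controllable pair is determined by the invertible matrix $(v, Xv, \dots, X^{n-1}v)$ and the characteristic polynomial of $X$, and these can be chosen freely. Thus $Y_\varnothing \cong (T \backslash GL_n) \times \CC^n$, which is homotopy equivalent to the flag variety.

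\begin{corollary}
\label{cor:superspace}
For each $J \subseteq [n]$, the variety $Y_J$ is a smooth closed subvariety of $Y_\varnothing$, empty if $1 \in J$. Its fundamental class is $f_J$, and
\begin{equation*}
H^*(Y_J) \cong S/((S^{\symm_n}_+) : f_J).
\end{equation*}
In particular, the part of $SR$ of exterior degree $r$ is isomorphic as a graded vector space to $\bigoplus_{|J| = r} H^{2*}(Y_J)$.
\end{corollary}

\begin{proof}
The subvariety $Y_J$ is cut out transversely by coordinates of weights $x_j$ and $x_j - x_l$, where $j \in J$ and $l > j$. The product of these weights is $f_J$. If $1 \in J$, the first coordinate covector is a left eigenvector of $X$ which annihilates $v$, so $Y_J$ is empty.

Reorder $[n]$ by listing the elements of $[n] - J$ first, followed by the elements of $J$ in decreasing order. The rows allowed in column $l$ of $X$ are those outside $J$, together with the $j \in J$ satisfying $j \geq l$. They form an initial segment of the new order, and this segment contains $l$. The rows allowed in $v$ are the first $n - |J|$ rows.

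After this relabeling, $Y_J$ is $Y(h,[n - |J|])$ for a height function $h$, and $\AAA(h,[n - |J|])$ is $\AAA_J$. Theorem~\ref{thm:cohomology} and \eqref{eq:AJ} give the ring isomorphism.

Finally, Rhoades and Wilson \cite{RW} proved the following. If $\mathcal{B}(J)$ is a homogeneous basis of the ring \eqref{eq:colon} for each $J$, then $\bigsqcup_J \mathcal{B}(J) \cdot \prod_{j \in J} dx_j$ is a basis of $SR$. This gives the last assertion.
\end{proof}

\section{Conclusion}
\label{Conclusion}

Some passage to pure cohomology is necessary in Theorem~\ref{thm:chow}. To see this, let $\CC^*$ act on $Y_\AAA$ by scaling $X$. At a fixed point, the vectors $v, Xv, \dots, X^{n-1}v$ have distinct weights for a cocharacter of $T$, so they are multiples of standard basis vectors, and $X^n v = 0$. The fixed points therefore correspond to the Hamiltonian paths in $\Gamma(\AAA)$ which start at $0$, and $\chi(Y_\AAA)$ is the number of these paths.

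If $\Gamma(\AAA)$ is obtained by joining $0$ to each vertex of the path $1 - 2 - 3$, this number is $4$ when counted from the whole graph only if the path may revisit $0$; the paths starting at $0$ are $0123$ and $0321$, so $\chi(Y_\AAA) = 2$. On the other hand $\dim \ST(\AAA,\ii) = 4$, so $Y_\AAA$ has odd cohomology. The variety $Y(h,[3])$ with $h = (2,3,3)$ has the same Chow ring and no odd cohomology.

\begin{question}
For which partial orders in Proposition~\ref{prop:poset} does the associated variety of controllable pairs have only pure cohomology?
\end{question}

Theorem~\ref{thm:cohomology} gives a sufficient condition. It does not cover the algebra $\ST(\AAA_G,\aaa)$ of the 4-cycle from the introduction. Nor does it cover all free graphic arrangements, since a chordal graph need not be an incomparability graph.

Our varieties have analogues in every Lie type. Let $G$ be a complex reductive group with maximal torus $T$ and Lie algebra $\mathfrak{g}$, and let $\Sigma \subseteq \mathfrak{g}$ be a Kostant slice. For a subarrangement $\AAA$ of the Weyl arrangement, let $\mathfrak{g}_\AAA$ be the sum of the Cartan subalgebra and the root spaces $\mathfrak{g}_\alpha$ with $\ker \alpha \in \AAA$. For $G = GL_n$, taking $\Sigma$ to consist of companion matrices identifies the variety in the following question with the one in Theorem~\ref{thm:general}(2) for $d = 1$ and all $m_k = 1$.

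\begin{question}
Is the pure cohomology ring of
\begin{equation*}
\{ (gT, s) \in G/T \times \Sigma \,:\, \mathrm{Ad}(g^{-1}) s \in \mathfrak{g}_\AAA \}
\end{equation*}
equal to $\ST(\AAA,\aaa)$ for every subarrangement $\AAA$ of every Weyl arrangement? Here $\aaa$ is defined using an invariant inner product.
\end{question}

Our proof does not extend directly, because the multigrading used in Proposition~\ref{prop:generators} is special to type A.

\begin{question}
Is there a natural variety, assembled from the $Y_J$, whose cohomology ring is the superspace coinvariant ring $SR$?
\end{question}

\end{document}
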